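\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\W}{\operatorname{W}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Cent}{\operatorname{C}}
\newcommand{\Ga}{{\mathbb G}_{\mathrm a}}
\newcommand{\Gm}{{\mathbb G}_{\mathrm m}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\OOO}{\mathscr O}
\newcommand{\rt}{\mathrm t}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\hV}{\widehat V}

\numberwithin{equation}{subsection}
\renewcommand{\theenumi}{\textup{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\swapnumbers
\newtheorem{lem}[subsection]{Lemma}
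\newtheorem{prop}[subsection]{Proposition}
\newtheorem{scor}[equation]{Corollary}

\title[Fano--Mukai fourfolds: automorphisms and tangent spaces]
{Automorphisms of Fano--Mukai fourfolds of genus $10$ via tangent spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Prokhorov and Zaidenberg determined the automorphism groups of all
Fano--Mukai fourfolds of genus $10$. We give a short proof of their theorem,
starting from the description of these fourfolds as hyperplane sections of the
adjoint variety of type $\mathrm G_2$.

The Lie bracket can be read off from the intersections of tangent spaces to
such a section. This forces every isomorphism between two smooth sections to
come from an automorphism of the Lie algebra. The four possible groups are then
found by computing in $\GL_2$ and in the dihedral group of order $12$.
\end{abstract}

\maketitle
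\setcounter{tocdepth}{2}\tableofcontents

\section*{Introduction}

We work over an algebraically closed field $\Bbbk$ of characteristic $0$.
A \emph{Fano--Mukai fourfold of genus $10$} is a smooth projective fourfold $V$
whose Picard group is generated by an ample class $H$ with $-K_V=2H$ and
$H^4=18$. Let $G$ be the simple algebraic group of type $\mathrm G_2$, with Lie
algebra $\fg$. The closed $G$-orbit $\Omega\subset\PP\fg=\PP^{13}$ is called
the \emph{adjoint variety}. By a theorem of Mukai, the Fano--Mukai fourfolds of
genus $10$ are the smooth hyperplane sections of $\Omega$.

The purpose of this paper is to give a simpler proof of the following theorem
of Prokhorov and Zaidenberg, which is the main result of \cite{PZ22} and
incorporates results of \cite{PZ18}.

\begin{mthm}\label{thm:main}
For a Fano--Mukai fourfold $V$ of genus $10$ the following hold.
\begin{enumerate}
\item\label{main:i}
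Up to isomorphism, $\Aut(V)$ is one of the groups
\begin{gather}
\GL_2(\Bbbk)\rtimes\ZZ/2\ZZ,\tag{A.1}\label{A1}\\
\Gm^2\rtimes\ZZ/6\ZZ,\tag{A.2}\label{A2}\\
\Gm^2\rtimes\ZZ/2\ZZ,\tag{A.3}\label{A3}\\
(\Ga\times\Gm)\rtimes\ZZ/2\ZZ.\tag{A.4}\label{A4}
\end{gather}
A generator of the cyclic factor acts on $\Aut^0(V)$ by
$g\mapsto(g^{\rt})^{-1}$ in \eqref{A1}, by an element of order $6$ of
$\Aut(\Gm^2)\cong\GL_2(\ZZ)$ in \eqref{A2}, and by $g\mapsto g^{-1}$ in
\eqref{A3} and \eqref{A4}.
\item\label{main:ii}
Each of the groups \eqref{A1}, \eqref{A2}, \eqref{A4} occurs for exactly one
isomorphism class of fourfolds. The classes with group \eqref{A3} form a
one-parameter family.
\item\label{main:iii}
If $V$ is realized as a hyperplane section of $\Omega$, then every automorphism
of $V$ extends to $\Omega$, and restriction identifies the stabilizer of $V$ in
$G$ with $\Aut(V)$.
\end{enumerate}
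\end{mthm}

The main point is \ref{main:iii}. The embedded tangent spaces to $\Omega$ at two
general points $\Bbbk x$ and $\Bbbk y$ meet in the single point $\Bbbk[x,y]$. The
pairs of points of $V$ whose bracket stays in the linear span of $V$ form a
prime divisor in $V\times V$. Along this divisor an automorphism of $V$ has to
respect the bracket up to a factor. A dimension count shows that the factor is
constant, and the Jacobi identity then yields an automorphism of $\fg$.

In \cite{PZ22} assertion \ref{main:iii} is deduced, following \cite{Muk88}, from
the uniqueness of a stable rank two bundle on $V$, the reconstruction of
$\Omega$ inside a Grassmannian, and the equality $\Aut(\Omega)=G$. Assertions
\ref{main:i} and \ref{main:ii} rely there on the equation of the dual variety of
$\Omega$ \cite{Tev05}, on the description of orbits in \cite{KR13}, and on the
long geometric study \cite{PZ18}, which supplies $\Aut^0(V)$ and the whole of
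cases \eqref{A1} and \eqref{A4}. Benedetti and Manivel \cite{BM22} treat
hyperplane sections of all adjoint varieties. Their lifting method uses Hilbert
schemes of linear spaces and quadrics together with Demazure's theorem on
$\Aut(G/P)$, and their description of the groups uses \cite{Tev05} and
Springer's theory of regular elements. Uniqueness of realizations as linear
sections can also be approached through bundles on K3 surfaces \cite{BKM25} or
through graded deformations of cones, see e.g.\ \cite[Lemma~3.7]{RO26}.

None of these tools is needed below. Like the earlier proofs, we start from the
\emph{existence} of Mukai's realization, which the statement of \ref{main:iii}
presupposes. Apart from this we use only textbook facts.

Several ingredients have antecedents. The way in which tangent spaces of an
adjoint variety meet is known from the study of its secant variety
\cite{KOY99}. That the geometry of the \emph{whole} adjoint variety determines
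the bracket up to a scalar is a theme of \cite{CRS15} and
\cite[Section~5]{CF18}. What appears to be new is the recovery of the bracket
from a hyperplane section, in Proposition~\ref{prop:ext}. Sorting the sections
by Jordan decomposition is as in \cite{BM22}, and the reduction to the Weyl
group in Lemma~\ref{lem:regular} follows \cite{PZ22}.

Section~\ref{sec:prelim} fixes the notation and contains two lemmas on the
adjoint variety. Section~\ref{sec:aut} contains the proof of
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

For the standard facts on semisimple Lie algebras and reductive groups used
below see \cite{Hum72} and \cite{Spr98}.

\subsection{Mukai's realization}\label{ss:Mukai}
The group $G$ has trivial center and no outer automorphisms, so $G=\Aut(\fg)$.
Let $\kappa$ be the Killing form, $T\subset G$ a maximal torus, $\fh$ its Lie
algebra, and $\W=\N_G(T)/T$ the Weyl group. The twelve roots, alternately long
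and short, are spaced by $30^\circ$ in a Euclidean plane with scalar product
$(\cdot,\cdot)$, and $\W$ is dihedral of order $12$. For a root $\gamma$ we write
$\fg_\gamma=\Bbbk e_\gamma$ for the root space and $\gamma^\vee\in\fh$ for the
coroot. An element of $\fh$ is \emph{regular} if no root vanishes on it.

Let $\bar x\in\PP\fg$ denote the point given by a nonzero $x\in\fg$, and put
$\widehat X=\{x\ne0 : \bar x\in X\}$ for $X\subset\PP\fg$. The cone $\hO$ is the
$G$-orbit of any long root vector. Its tangent space at $x$ is therefore
$[\fg,x]$, and this space contains $x$. No short root vector lies in $\hO$,
because $(\ad e_\gamma)^3=0$ holds exactly when $\gamma$ is long.

For $0\neq h\in\fg$ consider the scheme $V(h)=\Omega\cap\PP(h^\perp)$, where
$h^\perp\subset\fg$ is the orthogonal complement with respect to $\kappa$. We
use Mukai's theorem in the following form, which makes no claim of uniqueness
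(\cite[Theorem~2]{Muk89}; see \cite[Theorem~1.1]{BKM25} for a complete proof):
\begin{quote}
\emph{Every Fano--Mukai fourfold of genus $10$ is isomorphic to some $V(h)$.}
\end{quote}
Conversely, let $V=V(h)$ be smooth and put $E=h^\perp$. The variety $\Omega$ is
a linearly normal Fano fivefold of index $3$ and degree $18$ with
$\Pic(\Omega)=\ZZ\cdot\OOO(1)$. By adjunction and the Lefschetz theorem $V$ is a
Fano--Mukai fourfold of genus $10$, and
\begin{equation}\label{eq:Lef}
\Pic(V)=\ZZ\cdot\OOO_V(1),\qquad H^1(V,\OOO_V)=0,\qquad
H^0(V,\OOO_V(1))=E^\vee .
\end{equation}
In particular, $\hV$ spans $E$. The tangent space to $\hV$ at $x$ is
$[\fg,x]\cap E$.

\subsection{The orbits of smooth hyperplane sections}\label{ss:orbits}
Let $\beta$ be the short simple root. Write $\beta=\varepsilon_1-\varepsilon_2$,
where $\varepsilon_1$ and $\varepsilon_2$ are short roots making angles of
$60^\circ$ and $120^\circ$ with $\beta$. They form a basis of the root lattice,
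which is the character lattice of $T$. Define $h_0\in\fh$ by
$\varepsilon_1(h_0)=\varepsilon_2(h_0)=1$, so that $\ker\beta=\Bbbk h_0$.

\begin{lem}\label{lem:smooth}
The section $V(h)$ is smooth if and only if, up to the action of $G$ and a
nonzero factor, $h$ is a regular element of $\fh$, or $h=h_0$, or
$h=h_0+e_\beta$. In these cases the centralizer of $h$ in $\fg$ has dimension at
most $4$.
\end{lem}

\begin{proof}
A point $\bar x\in\Omega$ is a singular point of $V(h)$ exactly when
$\kappa(h,[\fg,x])=0$, that is, when $[h,x]=0$. So $V(h)$ is smooth if and only
if $h$ commutes with no element of $\hO$. Let $h=s+n$ be the Jordan
decomposition. We may assume that $s\in\fh$. The centralizer $\mathfrak c$ of
$s$ contains $n$ and the centralizer of $h$.

If $s=0$, then a conjugate of $h$ lies in the sum of the positive root spaces.
It commutes with the highest root vector, so $V(h)$ is singular. If $s$ is
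regular, then $\mathfrak c=\fh$ contains no nonzero nilpotent element, so $h=s$
and $V(h)$ is smooth.

Otherwise exactly one pair of roots $\pm\gamma$ vanishes on $s$, and
$\mathfrak c=\fh\oplus\fg_\gamma\oplus\fg_{-\gamma}=\Bbbk s\oplus\mathfrak{sl}_2$.
Every nonzero nilpotent element of $\mathfrak c$ is conjugate to $e_\gamma$ by an
element of $G$ fixing $s$. If $\gamma$ is long, we may thus assume that
$n\in\Bbbk e_\gamma$. Then $h$ commutes with $e_\gamma\in\hO$, and $V(h)$ is
singular. If $\gamma$ is short, then $\mathfrak c$ does not meet $\hO$, and
$V(h)$ is smooth. In this case, using $\W$ and rescaling, we first arrange that
$\gamma=\beta$ and $s=h_0$, and then conjugate $n$ to $0$ or $e_\beta$.
\end{proof}

\subsection{Pairs of points}\label{ss:pairs}
By the Bruhat decomposition, every pair of points of $\Omega$ is $G$-conjugate
to a pair $(\bar e_\alpha,\bar e_{\alpha'})$ with $\alpha,\alpha'$ long roots. Up
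to $\W$, the pair $(\alpha,\alpha')$ is determined by its angle, which is
$0^\circ$, $60^\circ$, $120^\circ$ or $180^\circ$. We have
$[e_\alpha,e_{\alpha'}]=0$ exactly in the first two cases, and
$\kappa(e_\alpha,e_{\alpha'})\ne0$ exactly in the last one.

\begin{lem}\label{lem:pairs}
$\,$
\begin{enumerate}
\item\label{pairs:i}
If $x,y\in\hO$ and $\kappa(x,y)\ne0$, then $[\fg,x]\cap[\fg,y]=\Bbbk[x,y]\neq0$.
\item\label{pairs:ii}
If $V=V(h)$ is smooth, then $C=\{(\bar x,\bar y)\in V\times V : [x,y]=0\}$ has
dimension at most $5$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{pairs:i} We may take $x=e_\alpha$ and $y=e_{-\alpha}$ with $\alpha$ long. If
$\gamma$ and $\gamma-\alpha$ are roots, then $|\gamma-\alpha|\le|\alpha|$, whence
$(\gamma,\alpha)>0$. Applying this also to $-\alpha$, we get
\[
[\fg,x]\subset\Bbbk\alpha^\vee\oplus\bigoplus_{(\gamma,\alpha)>0}\fg_\gamma,
\qquad
[\fg,y]\subset\Bbbk\alpha^\vee\oplus\bigoplus_{(\gamma,\alpha)<0}\fg_\gamma .
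\]
So the intersection is $\Bbbk\alpha^\vee=\Bbbk[x,y]$.

\ref{pairs:ii} The pairs of distinct commuting points of $\Omega$ form a single
orbit $R=G\cdot(\bar e_\alpha,\bar e_{\alpha'})$, where we place $\alpha$ at
$0^\circ$ and $\alpha'$ at $60^\circ$. The first projection $R\to\Omega$ is a
locally trivial fibration with fiber $P\cdot\bar e_{\alpha'}$, where $P$ is the
stabilizer of $\bar e_\alpha$. The group $P$ is parabolic, hence connected, and
its roots are the $\gamma$ with $(\gamma,\alpha)\ge0$. Exactly two of them, those
at $-60^\circ$ and $-90^\circ$, satisfy $[e_\gamma,e_{\alpha'}]\ne0$. Thus the
fiber is an irreducible surface, and $R_V=R\cap(V\times\Omega)$ is irreducible of
dimension $6$.

The set $C$ is the union of the diagonal of $V\times V$ and the closed subset
$R_V\cap(V\times V)$ of $R_V$. It remains to see that this subset is proper. The
line through $\bar e_\alpha$ and $\bar e_{\alpha'}$ lies in $\Omega$, being the
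closure of the orbit of $\bar e_\alpha$ under the root subgroup of
$\alpha'-\alpha$. Any two of its points commute. Some $G$-translate of this line
contains a point $\bar y\notin V$. It meets the hyperplane $\PP(h^\perp)$ in a
point $\bar x\in V$, and $(\bar x,\bar y)\in R_V\setminus(V\times V)$.
\end{proof}

\section{The automorphism groups}\label{sec:aut}

We first show that isomorphisms between smooth sections come from $G$. Then we
compute the stabilizers of the sections listed in Lemma~\ref{lem:smooth}.

\subsection{Proof of Theorem~\ref{thm:main}\ref{main:iii}}
Let $V=V(h)$ be smooth. On $E=h^\perp$ consider the skew-symmetric form
\[
\omega(x,y)=\kappa(h,[x,y]).
\]
The same formula defines a form on $\fg$ whose kernel is the centralizer of $h$.
By Lemma~\ref{lem:smooth} that form has rank at least $10$, so $\omega$ has rank
at least $8$. View $\omega$ as a section of $\OOO(1,1)$ on $V\times V$, and let
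$Z$ be its divisor of zeros. As a set,
\[
Z=\{(\bar x,\bar y)\in V\times V : [x,y]\in E\}.
\]

\begin{lem}\label{lem:Z}
The divisor $Z$ is reduced and irreducible. Every bilinear form on $E$ which
vanishes at all points of $Z$ is a multiple of $\omega$.
\end{lem}

\begin{proof}
By \eqref{eq:Lef} every line bundle on $V\times V$ has the form $\OOO(a,b)$, see
\cite[Exercise~III.12.6]{Har77}. Its space of sections is
$H^0(\OOO_V(a))\otimes H^0(\OOO_V(b))$. If $Z$ were a sum of two nonzero
effective divisors, these would have classes $(1,0)$ and $(0,1)$. Then $\omega$
would be a product of two linear forms and would have rank $1$, which is false.
Thus $Z$ is prime. If a bilinear form $b$ vanishes on $Z$, then $b/\omega$ is a
regular function on $V\times V$, hence a constant.
\end{proof}

\begin{prop}\label{prop:ext}
Every isomorphism between smooth sections $V=V(h)$ and $V'=V(h')$ is the
restriction of a unique element of $G$.
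\end{prop}

\begin{proof}
By \eqref{eq:Lef} the isomorphism is induced by a linear isomorphism
$\varphi\colon E\to E'=(h')^\perp$, which we are free to rescale.

\smallskip
\emph{Step 1. After rescaling $\varphi$ we have}
\begin{equation}\label{eq:onZ}
[\varphi x,\varphi y]=\varphi[x,y]\qquad\text{for all }(\bar x,\bar y)\in Z.
\end{equation}
The forms $\kappa(x,y)$ and $\kappa(\varphi x,\varphi y)$ on $E$ are symmetric
and nonzero, so they are not multiples of $\omega$. By Lemma~\ref{lem:Z} both are
nonzero at a general point $(\bar x,\bar y)$ of $Z$. The vector $[x,y]$ lies in
$E$, so it is tangent to $\hV$ at both $x$ and $y$. Therefore $\varphi[x,y]$ is
tangent to $\hV'$ at both $\varphi x$ and $\varphi y$.
Lemma~\ref{lem:pairs}\ref{pairs:i} gives
\[
0\ne\varphi[x,y]\in[\fg,\varphi x]\cap[\fg,\varphi y]
=\Bbbk[\varphi x,\varphi y].
\]
As linear dependence is a closed condition, $\varphi[x,y]$ and
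$[\varphi x,\varphi y]$ are dependent at every point of $Z$. The first vector
vanishes only on the set $C$ of Lemma~\ref{lem:pairs}\ref{pairs:ii}. Both vectors
have bidegree $(1,1)$ in $(x,y)$, so
\[
[\varphi x,\varphi y]=\lambda(\bar x,\bar y)\,\varphi[x,y]
\]
for a nonzero regular function $\lambda$ on $Z\setminus C$. Since $\dim Z=7$ and
$\dim C\le5$, this function extends to the normalization of $Z$, which is an
irreducible projective variety. Hence $\lambda$ is a nonzero constant. Replacing
$\varphi$ by $\lambda^{-1}\varphi$ gives \eqref{eq:onZ}.

\smallskip
\emph{Step 2. The map $\varphi$ has a linear extension $\Phi\colon\fg\to\fg$ such
that}
\begin{equation}\label{eq:onE}
[\Phi x,\Phi y]=\Phi[x,y]\qquad\text{for all }x,y\in E.
\end{equation}
Choose $u\in\fg$ with $\kappa(h,u)=1$. Then $\fg=E\oplus\Bbbk u$, and
$[x,y]-\omega(x,y)u\in E$ for all $x,y\in E$. The bilinear map
\[
E\times E\to\fg,\qquad
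(x,y)\mapsto[\varphi x,\varphi y]-\varphi\bigl([x,y]-\omega(x,y)u\bigr)
\]
vanishes on $Z$ by \eqref{eq:onZ}. By Lemma~\ref{lem:Z}, applied to each
coordinate, it equals $\omega(x,y)v$ for some $v\in\fg$. Setting $\Phi(u)=v$ we
obtain \eqref{eq:onE}.

\smallskip
\emph{Step 3. The map $\Phi$ belongs to $G$.}
The skew-symmetric map $\delta(x,y)=[\Phi x,\Phi y]-\Phi[x,y]$ on $\fg\times\fg$
vanishes on $E\times E$. So for $x,y,z\in E$ we have
\[
\omega(x,y)\,\delta(u,z)=\delta([x,y],z)
=[[\Phi x,\Phi y],\Phi z]-\Phi[[x,y],z].
\]
Summing over the cyclic permutations of $x,y,z$ and using the Jacobi identity,
we get
\[
\omega(x,y)\,\delta(u,z)+\omega(y,z)\,\delta(u,x)+\omega(z,x)\,\delta(u,y)=0.
\]
Fix $z\in E$. The $\omega$-orthogonal complement of $z$ has codimension at most
$1$ in $E$, and $\omega$ has rank greater than $2$. Hence this complement
contains vectors $x,y$ with $\omega(x,y)\ne0$. It follows that $\delta(u,z)=0$.
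Thus $\delta=0$, and $\Phi$ is a nonzero endomorphism of the simple Lie algebra
$\fg$. Therefore $\Phi\in\Aut(\fg)=G$.

\smallskip
\emph{Step 4. Uniqueness.}
Suppose that $g\in G$ fixes $V$ pointwise. As $\hV$ is irreducible and spans $E$,
the element $g$ acts on $E$ as a scalar $c\ne0$. Applying $g$ to $[x,y]$ with
$(\bar x,\bar y)\in Z\setminus C$ gives $c^2=c$, so $c=1$. Since $\omega\ne0$, we
have $\fg=E+[E,E]$. Hence $g=1$.
\end{proof}

Let $G_h$ be the stabilizer in $G$ of the point $\bar h$. It is also the
stabilizer of $V(h)$, because $\hV$ spans $h^\perp$. In characteristic $0$ a
bijective homomorphism of algebraic groups is an isomorphism. So we obtain the
following corollary, which contains Theorem~\ref{thm:main}\ref{main:iii}.

\begin{scor}\label{cor:stab}
If $V(h)$ is smooth, then the restriction map $G_h\to\Aut(V(h))$ is an
isomorphism. Two smooth sections $V(h)$ and $V(h')$ are isomorphic if and only
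if $\bar h$ and $\bar h'$ lie in the same $G$-orbit. \qed
\end{scor}

\subsection{The stabilizers}\label{ss:stab}
The centralizer $L=\Cent_G(h_0)$ is the centralizer of the subtorus
$\{\varepsilon_1=\varepsilon_2\}$ of $T$. So it is connected and reductive, with
maximal torus $T$ and roots $\pm\beta$. Since
$\beta=\varepsilon_1-\varepsilon_2$, $\varepsilon_1(\beta^\vee)=1$ and
$\varepsilon_2(\beta^\vee)=-1$, its root datum is that of $\GL_2$. After rescaling
$e_{\pm\beta}$ we may therefore identify $L$ with $\GL_2(\Bbbk)$ in such a way
that $T$ is the diagonal torus and
\[
h_0=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
e_\beta=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
e_{-\beta}=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
Let $\iota\in\Aut(\fg)=G$ be a Chevalley involution, with $\iota^2=1$,
$\iota|_\fh=-1$ and $\iota(e_{\pm\beta})=-e_{\mp\beta}$; see
\cite[Proposition~14.3]{Hum72}. It normalizes $L$ and acts on the Lie algebra of
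$L$ by $x\mapsto-x^{\rt}$. Hence
\begin{equation}\label{eq:iota}
\iota g\iota^{-1}=(g^{\rt})^{-1}\qquad\text{for all }g\in L.
\end{equation}

In the next two lemmas the groups \eqref{A1}--\eqref{A4} are understood with the
actions specified in Theorem~\ref{thm:main}\ref{main:i}.

\begin{lem}\label{lem:special}
The group $G_h$ is \eqref{A1} for $h=h_0$, and \eqref{A4} for $h=h_0+e_\beta$.
\end{lem}

\begin{proof}
Suppose that $g\in G$ and $g\cdot h=ch$. Taking semisimple parts gives
$g\cdot h_0=ch_0$. As $\kappa(h_0,h_0)=\sum_\gamma\gamma(h_0)^2$ is a positive
integer, $c=\pm1$. Consequently $G_h=\Cent_G(h)\rtimes\langle\tau\rangle$ for any
involution $\tau\in G$ with $\tau\cdot h=-h$.

For $h=h_0$ take $\tau=\iota$ and use \eqref{eq:iota}.

For $h=h_0+e_\beta$ the uniqueness of the Jordan decomposition gives
\[
\Cent_G(h)=\Cent_L(e_\beta)=
\left\{\begin{pmatrix}a&b\\0&a\end{pmatrix} : a\neq0\right\}\cong\Ga\times\Gm .
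\]
Take $\tau=\iota w$, where
$w=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\in L$. By
\eqref{eq:iota} the involutions $\iota$ and $w$ commute, so $\tau^2=1$. Further,
$\tau\cdot h=\iota\cdot(h_0+e_{-\beta})=-h$. For $g\in\Cent_G(h)$ we have
$wgw^{-1}=g^{\rt}$, and so $\tau g\tau^{-1}=g^{-1}$.
\end{proof}

Let $\rho\in\W$ be the rotation through $60^\circ$. It satisfies
$\rho^2-\rho+1=0$ and has exactly two eigenlines in $\fh$. These are spanned by
regular elements, because $\rho$ sends no root to a multiple of itself. They are
interchanged by any reflection in $\W$, since a reflection conjugates $\rho$ to
$\rho^{-1}$.

\begin{lem}\label{lem:regular}
Let $h,h'\in\fh$ be regular. The points $\bar h$ and $\bar h'$ are
$G$-conjugate if and only if they are $\W$-conjugate. The group $G_h$ is
\eqref{A2} if $h$ is an eigenvector of $\rho$, and \eqref{A3} otherwise.
\end{lem}

\begin{proof}
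Both $h$ and $h'$ have centralizer $\fh$ in $\fg$. So an element of $G$ sending
$\bar h$ to $\bar h'$ lies in $\N_G(T)$. This proves the first assertion. It also
shows that $G_h$ is the preimage in $\N_G(T)$ of the stabilizer $\W_h\subset\W$
of $\bar h$.

Every root is orthogonal to another root, so both eigenlines of a reflection
are kernels of roots. Hence $\W_h$ consists of rotations. It contains
$\rho^3=-1$, so it equals $\langle\rho\rangle$ if $h$ is an eigenvector of $\rho$,
and $\{\pm1\}$ otherwise. In the latter case $G_h=T\rtimes\langle\iota\rangle$,
and $\iota$ inverts $T$.

In the former case we use a standard argument (cf.\ \cite{AH17}). Let
$r\in\N_G(T)$ be any lift of $\rho$. The element $t=r^6\in T$ is fixed by $\rho$,
so $t=\rho^2(t)\,\rho(t)^{-1}\,t=1$. Thus $G_h=T\rtimes\langle r\rangle$, where $r$
has order $6$ and acts on $T$ by the automorphism $\rho$ of order $6$.
\end{proof}

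\subsection{Proof of Theorem~\ref{thm:main}\ref{main:i}--\ref{main:ii}}
By \ref{ss:Mukai} and Lemma~\ref{lem:smooth}, the Fano--Mukai fourfolds of genus
$10$ are, up to isomorphism, $V(h_0)$, $V(h_0+e_\beta)$, and the $V(h)$ with
$h\in\fh$ regular. Corollary~\ref{cor:stab} and Lemmas~\ref{lem:special}
and~\ref{lem:regular} give their automorphism groups. This proves \ref{main:i}.

The four groups are distinguished by their neutral components and their numbers
of components. So \eqref{A1} occurs only for $V(h_0)$, and \eqref{A4} only for
$V(h_0+e_\beta)$. The group \eqref{A2} occurs only for the two eigenlines of
$\rho$, which are $\W$-conjugate and hence give isomorphic fourfolds.

Finally, let $U\subset\PP\fh\cong\PP^1$ be the complement of these two points and
of the six kernels of roots. By Corollary~\ref{cor:stab} and
Lemma~\ref{lem:regular}, the family $\{V(h)\}_{\bar h\in U}$ induces a bijection
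between the points of the curve $U/\W$ and the isomorphism classes with group
\eqref{A3}. This proves \ref{main:ii}. \qed

\end{document}
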